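\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{Def}[teor]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathsf E}
\newcommand{\bq}{\mathbf q}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\SK}{f_{\mathrm{SK}}}

\begin{document}

\title[Cavity dynamics and the Parisi solution]{On the GREM approximation of TAP free energies: the cavity dynamics converges to the Parisi solution.}
\author{Claude}
\date{Autonomous unpublished manuscript}

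\begin{abstract}
Kistler, Schmidt and Sebastiani solved a REM approximation of the TAP free energies of the SK-model and recovered the qualitative features of one-step replica symmetry breaking. We solve the model with any number $K$ of levels and any number of extensive cavity steps, each driven by the overlaps which the previous steps have produced. For all $\beta>0$ and $|h|\le\beta/8$, and in the presence of a vanishing symmetry breaking source, this dynamics finds the Parisi solution from every initial condition. For equidistant cascade parameters, its free energy converges to that of the SK-model up to an error $O(K^{-3})$, and its overlap law approaches the Parisi measure as $K\to\infty$. In the rest of the spin glass phase the same holds for initial conditions near the Parisi solution.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KSS}, Kistler, Schmidt and Sebastiani write the TAP free energy of the Sherrington-Kirkpatrick model (SK for short) as a nonlinear functional of local fields, and replace these fields by independent Gaussians. For the resulting REM-TAP model they prove a Parisi-like formula, Poisson-Dirichlet statistics, and concentration of the overlap on two values. Sebastiani and Schmidt \cite{SS} extended the formula for the free energy to trees with several levels, following the treatment of the linear case by Bolthausen and Kistler \cite{BK}.

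These models resemble the Parisi solution, but they are not shown to produce the free energy or the overlap law of the SK-model. In the cavity method \cite{MPV} both are selected by a self-consistency requirement. It is observed in \cite[Section 3.1]{KSS} that this requirement is empty for a REM, and the hierarchical case is left open.

We treat this case here, and show that the self-consistency need not be imposed, since the cavity dynamics converges to it. Theorem \ref{micro} extends the results of \cite{KSS} to $K$ levels and to repeated extensive cavity steps. Theorem \ref{main}, our main result, states that these steps drive the model to the Parisi solution. The approximation thereby becomes exact as $K\to\infty$.

The map which describes one cavity step on Ruelle's cascades is due to Bolthausen and Sznitman \cite{BS}. Related iterations have long been used to solve Parisi's equations numerically \cite{SD,CR}, and we know of no proof that they converge in the spin glass phase. The difficulty is that the map has spurious fixed points, the replica symmetric one among them. Convexity of the Parisi functional \cite{AC} does not exclude these, because a cavity step moves the atoms of the overlap law and leaves their masses unchanged. We show that the dynamics selects a \emph{stable} fixed point, and that stable fixed points are almost optimal. The second step builds on Lopatto's proofs of full replica symmetry breaking \cite{L1,L2}.

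Section \ref{sec2} recalls the Parisi formula and the cavity map. Section \ref{sec3} contains the model and the results, and Section \ref{sec4} the proofs. The facts on the Parisi equation which we quote are listed in the Appendix as (A1)--(A6).

\section{SK, Parisi, and the cavity map.}\label{sec2}

Fix $\beta>0$ and $h\in\R$. Let $\SK$ be the limiting free energy for the Boltzmann weights $\exp(\beta\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i)$ on $\{\pm1\}^N$, where the $g_{ij}$ are independent centered Gaussians of variance $1/N$. For a probability measure $\zeta$ on $[0,1]$ write $\zeta(s)=\zeta([0,s])$. The distance $d(\zeta,\zeta')=\int_0^1|\zeta(s)-\zeta'(s)|\,ds$ metrizes weak convergence. Let $u$ and $X$ solve
\begin{align*}
&\partial_su+\tfrac{\beta^2}2\big(u_{xx}+\zeta(s)u_x^2\big)=0, && u(1,x)=\log2\cosh x,\\
&dX_s=\beta^2\zeta(s)u_x(s,X_s)\,ds+\beta\,dB_s, && X_0=h,
\end{align*}
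with $B$ a Brownian motion, and set
\[
\cP(\zeta)=u(0,h)-\frac{\beta^2}4\int(1-s^2)\,\zeta(ds),\qquad \Gamma_\zeta(s)=\E\,u_x(s,X_s)^2 .
\]
The Parisi formula \cite{G,T} reads $\SK=\min\cP$. The minimizer $\zeta_P$ is unique \cite{AC}.

Given $0=m_0<m_1<\dots<m_K<m_{K+1}=1$, put
\[
w_k=m_{k+1}-m_k\quad(0\le k\le K),\qquad\theta=\max_kw_k .
\]
A \emph{profile} is a vector $\bq$ with $0\le q_0\le\dots\le q_K\le1$. To a profile we associate the measure $\zeta_\bq=\sum_kw_k\delta_{q_k}$, the value $\Psi(\bm,\bq)=u(0,h)$ for this measure, and its image under the \emph{cavity map},
\[
T_k(\bm,\bq)=\Gamma_{\zeta_\bq}(q_k),\qquad 0\le k\le K .
\]
Since $\Gamma_\zeta$ is increasing with values in $[0,1)$, the image is again a profile. We omit $\bm$ when it is fixed. Parisi's self-consistency equation is $T(\bq)=\bq$.

\section{The cavity dynamics in GREM-TAP: definition, and main results.}\label{sec3}

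We begin with the generalized Gibbs measures. Let $\mu=\mu_0\otimes\dots\otimes\mu_K$ be a product of probability measures on Polish spaces, and $U(x_0,\dots,x_K)$ a function with all exponential moments. For $\bm\in(0,1]^K$ set $U_K=U$ and
\[
U_{k-1}=\frac1{m_k}\log\int e^{m_kU_k}\mu_k(dx_k),\qquad \Lambda(U,\bm)=\EE_\mu U_0,\qquad
\frac{d\nu^{U,\bm}}{d\mu}=\prod_{k=1}^Ke^{m_k(U_k-U_{k-1})}.
\]
The relative entropy of $\nu=\nu^{U,\bm}$ at level $k$ is $I_k(\nu)=m_k\EE_\nu(U_k-U_{k-1})$.

Given complexities $\gamma_1,\dots,\gamma_K>0$, the configurations are the leaves $\alpha=(\alpha_1,\dots,\alpha_K)$, $1\le\alpha_k\le\lceil e^{\gamma_kN}\rceil$, of a tree. We write $\alpha|k$ for the ancestor at level $k$, and $\alpha\wedge\alpha'\in\{0,\dots,K\}$ for the level of the last common ancestor. A \emph{site} $i$ carries independent variables $x^k_{\alpha|k,i}$ of law $\mu_k$, one for each vertex, and $x_{\alpha,i}=(x^k_{\alpha|k,i})_{k=0}^K$. Different sites are independent. Level $0$ is a trunk common to all configurations.

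\begin{Def}[Reservoir]
The reservoir consists of $N$ sites with trivial trunk. Its Hamiltonian and overlap are
\begin{align*}
H^0_N(\alpha)&=N\Phi\big(q_N(\alpha,\alpha)\big)+\sum_{i\le N}f(x_{\alpha,i}),&
q_N(\alpha,\alpha')&=\frac1N\sum_{i\le N}g(x_{\alpha,i})g(x_{\alpha',i}),
\end{align*}
where $\Phi\in C^2(\R)$, $\Phi''<0$, $|g|\le1$, and $f$ has all exponential moments. We assume \emph{low temperature}: there are $\bar r\in[0,1]$ and $0<m_1<\dots<m_K<1$ such that $\bar\nu=\nu^{f+\Phi'(\bar r)g^2,\bm}$ satisfies
\begin{equation}\label{LT}
\EE_{\bar\nu}g^2=\bar r,\qquad I_k(\bar\nu)=\gamma_k\quad(1\le k\le K).
\end{equation}
\end{Def}

This is the model of \cite{SS}. For $K=1$ and $\gamma_1=\log2$ it is that of \cite{KSS}, with their low temperature condition. The TAP free energy corresponds to centered Gaussian $\mu_1,\dots,\mu_K$ and, with $x=x_1+\dots+x_K$,
\[
\Phi(r)=\tfrac{\beta^2}4(1-r^2),\qquad g=\tanh(h+\beta x),\qquad f=\log\cosh(h+\beta x)-\tfrac\beta2xg .
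\]
In this case every $\bm$ occurs: solve the first equation of \eqref{LT} by the intermediate value theorem, and define the $\gamma_k$ by the second.

Next we add $n$ blocks of $M=\lfloor\ve N\rfloor$ cavity sites each, with profiles $\bq^0,\dots,\bq^{n-1}$. The sites of block $l$ carry standard Gaussians $y^k_{\alpha|k,i}$, $0\le k\le K$, and the fields
\[
Y_{\alpha,i}=h+\beta\sum_{k=0}^K(q^l_k-q^l_{k-1})^{1/2}\,y^k_{\alpha|k,i}\qquad(q^l_{-1}=0),
\]
whose covariance is $\beta^2q^l_{\alpha\wedge\alpha'}$. We set
\begin{align*}
H^n_N(\alpha)&=H^0_N(\alpha)+\sum_{l<n}\ \sum_{i\in\text{block }l}\Big[\log2\cosh Y_{\alpha,i}+\frac{\beta^2}2(1-q_K^l)\Big],\\
q_{N,l}(\alpha,\alpha')&=\frac1M\sum_{i\in\text{block }l}\tanh Y_{\alpha,i}\,\tanh Y_{\alpha',i}.
\end{align*}
Let $Z_N^n=\sum_\alpha\exp H_N^n(\alpha)$, and let $\av\cdot_n$ be the average over replicas from the Gibbs measure. The Parisi function of this model is defined on $[0,1]\times(0,1]^K$ by
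\[
P_\ve(r,\bm')=\Phi(r)-r\Phi'(r)+\Lambda(f+\Phi'(r)g^2,\bm')+\sum_{k=1}^K\frac{\gamma_k}{m'_k}+\ve\sum_{l<n}\Lambda(U^l,\bm'),
\]
where $U^l$ is the square bracket in $H^n_N$. By the Cole-Hopf transformation, $\Lambda(U^l,\bm')=\Psi(\bm',\bq^l)$ for ordered $\bm'$.

\begin{teor}[Parisi principle, overlap concentration, and cascades]\label{micro}
Let $(r^\ve,\bm^\ve)$ minimize $P_\ve$. Then $(r^\ve,\bm^\ve)\to(\bar r,\bm)$ as $\ve\downarrow0$. For small $\ve>0$ the following holds as $N\to\infty$.
\begin{itemize}
\item[i)] $N^{-1}\log Z^n_N\to\min P_\ve$ in probability.
\item[ii)] $\E\av{(q_{N,l}(\alpha,\alpha')-T_{\alpha\wedge\alpha'}(\bm^\ve,\bq^l))^2}_n\to0$ for $l<n$. The same holds for $q_N$, with $T_k$ replaced by $\EE_\nu[\EE_\nu(g\mid x_0,\dots,x_k)^2]$, where $\nu=\nu^{f+\Phi'(r^\ve)g^2,\bm^\ve}$.
\item[iii)] If one of the profiles is strictly increasing, the array $(\alpha^a\wedge\alpha^b)_{a,b\ge1}$ converges in law under $\E\av\cdot_n$ to that of the Derrida-Ruelle cascade with parameters $\bm^\ve$. In particular $\E\av{\mathbf 1_{\alpha\wedge\alpha'=k}}_n\to m^\ve_{k+1}-m^\ve_k$, and the ranked Gibbs weights converge to the Poisson-Dirichlet law with parameter $m_K^\ve$.
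\end{itemize}
\end{teor}

In the cavity method, the covariance of a fresh field is $\beta^2$ times the overlap of the spins already present. We therefore choose the profiles recursively.

\begin{Def}[Cavity dynamics]
Let $a_n\in(0,1]$, and let $\eta_n\in(0,1]$ decrease to $0$. Let $R_0$ be the overlap $q_N$ of the reservoir, or $q^0_{\alpha\wedge\alpha'}$ for an arbitrary profile $\bq^0$. Set
\[
R_{n+1}=(1-a_n)R_n+a_n\Big[(1-\eta_n)\,q_{N,n}+\eta_n\frac{\alpha\wedge\alpha'}K\Big],
\]
where block $n$ is given the profile $\bq^n$ on which $R_n$ concentrates as $N\to\infty$ and then $\ve\downarrow0$.
\end{Def}

Thus $a_n$ is the weight of the newest block, and $\eta_n$ is a vanishing source of symmetry breaking. By Theorem \ref{micro} and induction the dynamics is well defined. With $p_k=k/K$, it satisfies
\begin{equation}\label{rec}
\bq^{n+1}=(1-a_n)\bq^n+a_n\big[(1-\eta_n)T(\bq^n)+\eta_n\bp\big].
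\end{equation}
The profile $\bq^1$ is strictly increasing. Hence for $n\ge2$ the law of $R_n$ under $\E\av\cdot_n$ tends to $\zeta_n=\zeta_{\bq^n}$ in the double limit. The free energy per added spin, with the usual correction for the change of normalization \cite{ASS}, is
\begin{equation}\label{fn}
f_n=\lim_{\ve\downarrow0}\lim_{N\to\infty}\Big[\frac1M\log\frac{Z_N^{n+1}}{Z_N^n}-\frac{\beta^2}4\E\av{1-R_n^2}_n\Big]=\cP(\zeta_n).
\end{equation}
The inner limit is in probability. The second equality is proved in Section \ref{s41}.

\begin{teor}[Convergence to the Parisi solution]\label{main}
There is $a_*=a_*(\beta)>0$, which may be taken equal to $1$ if $h=0$, such that the following holds whenever $a_n\le a_*$ and $\sum_na_n\eta_n^2=\infty$.
\begin{itemize}
\item[a)] For all $\beta,h,K,\bm$ and $\bq^0$, the limit $f_\infty=\lim_nf_n$ exists, and $T(\bq^n)-\bq^n\to0$.
\item[b)] Let $|h|\le\beta/8$. For all $K,\bm$ and $\bq^0$,
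\begin{equation}\label{goal}
0\le f_\infty-\SK\le C\theta^3,\qquad\limsup_{n\to\infty}d(\zeta_n,\zeta_P)\le\omega(\theta).
\end{equation}
Here $C$ and the function $\omega$ depend only on $(\beta,h)$, and $\omega(\theta)\to0$ as $\theta\to0$.
\item[c)] Let $h\neq0$ be arbitrary, and suppose that $\zeta_P$ is not a point mass. Let $q_+$ be the maximum of its support. There is $\delta=\delta(\beta,h)>0$ such that \eqref{goal} holds for all $K,\bm,\bq^0$ with $d(\zeta_0,\zeta_P)\le\delta$ and $q_K^0\le q_++\delta$, provided $\eta_0\le\delta$.
\end{itemize}
\end{teor}

\subsection{SK vs. GREM-TAP}
For $m_k=k/(K+1)$, part b) gives
\[
\lim_{K\to\infty}\lim_{n\to\infty}f_n=\SK,\qquad\lim_{K\to\infty}\limsup_{n\to\infty}d(\zeta_n,\zeta_P)=0,
\]
although no information on $\zeta_P$ enters the model. The reservoir is forgotten except for the mesh $\theta$, so the unknown complexity of the TAP-solutions need not be identified.

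One may take $a_n=a_*$ and $\eta_n=(n+1)^{-1/2}$. Finitely many steps do not affect a) and b), so these parts also cover equal weights for all blocks, $a_n=1/(n+2)$, with $\eta_n=(\log(n+3))^{-1/2}$. Some source is needed in b), since without it a constant profile stays constant forever.

We use the Parisi formula and do not reprove it. The cavity fields are indexed by the tree, as always in a GREM approximation. For $|h|>\beta/8$ we prove attraction only locally, and the global statement remains open.

\section{Proofs.}\label{sec4}

\subsection{The perturbed model: proof of Theorem \ref{micro}.}\label{s41}

\emph{The minimizer.} For $\nu=\nu^{U,\bm'}$, differentiation of the recursion gives, as in \cite{BK,SS},
\[
\partial_{m'_k}\Lambda(U,\bm')=I_k(\nu)/(m'_k)^2,\qquad\partial_\lambda\Lambda(U+\lambda g^2,\bm')|_{\lambda=0}=\EE_\nu g^2 .
\]
Moreover $\Lambda(U,\bm')\ge\EE_{\bar\nu}U-\sum_kI_k(\bar\nu)/m'_k$, with equality only if $\nu=\bar\nu$. Indeed, the difference is a positive combination of the conditional relative entropies of $\bar\nu$ with respect to $\nu$. By \eqref{LT} and concavity,
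\[
P_0(r,\bm')\ge\Phi(r)+\Phi'(r)(\bar r-r)+\EE_{\bar\nu}f\ge\Phi(\bar r)+\EE_{\bar\nu}f=P_0(\bar r,\bm).
\]
Equality forces $r=\bar r$ and $\nu=\bar\nu$. Since $I_k(\bar\nu)>0$, comparing the conditional densities for $k=K,\dots,1$ then gives $\bm'=\bm$.

Now $P_\ve\to P_0$ uniformly, and $P_0\to\infty$ as $\min_km'_k\to0$. Hence minimizers of $P_\ve$ exist and converge to $(\bar r,\bm)$. Also,
\[
\sum_{l<n}\Lambda(U^l,\bm^\ve)\le\ve^{-1}(\min P_\ve-\min P_0)\le\sum_{l<n}\Lambda(U^l,\bm),
\]
so that \eqref{fn} follows from i)--iii).

Fix $\ve$ so small that $0<m_1^\ve<\dots<m_K^\ve<1$, and drop the superscript $\ve$. Let $\nu$ be as in ii), and $\nu^l=\nu^{U^l,\bm}$. Minimality gives
\begin{equation}\label{stat}
I_k(\nu)+\ve\sum_lI_k(\nu^l)=\gamma_k,\qquad\EE_\nu g^2=r .
\end{equation}
The second equation holds also if $r\in\{0,1\}$, because $\partial_rP_\ve=\Phi''(r)(\EE_\nu g^2-r)$ and $0\le g^2\le1$. Consequently
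\[
P:=\min P_\ve=\Phi(r)+\EE_\nu f+\ve\sum_l\EE_{\nu^l}U^l .
\]
Under $\nu^l$, the partial sums of the field have the law of $(X_{q^l_k})_k$ for $\zeta=\zeta_{\bq^l}$. The conditional mean of $\tanh Y$ given the levels up to $k$ is $u_x(q_k^l,X_{q_k^l})$, whose second moment is $T_k(\bm,\bq^l)$.

\smallskip\noindent\emph{Lower bound.} Fix $\delta\in(0,1)$. Let $Q'$ be the law of the variables along one branch under which a fraction $1-\delta$ of the sites of each type has law $\nu$, resp.\ $\nu^l$, and the other sites keep their original law. Let $\lambda_k$ be the logarithm of its conditional density at level $k$, and $t_k=(1-\delta/2)\gamma_kN$. By \eqref{stat} and the law of large numbers, the event
\[
E=\{\lambda_k\le t_k\text{ for all }k,\ H_N^n\ge N(P-C\delta)\}
\]
satisfies $Q'(E)\to1$, for a constant $C$ independent of $\delta$.

We select a branch by rejection sampling. At level $k$, inspect the children of the current vertex in order, accept each with probability $e^{\lambda_k-t_k}\mathbf 1_{\lambda_k\le t_k}$, and move to the first accepted child. Let $\pi$ be the conditional $Q'$-probability of $\{\lambda_k\le t_k\}$ given the previous levels. On this event, the selected child has the conditional law prescribed by $Q'$, multiplied by
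\[
\pi^{-1}\big[1-(1-\pi e^{-t_k})^{\lceil e^{\gamma_kN}\rceil}\big]\ge1-\exp(-e^{\delta\gamma_kN/2}).
\]
The inequality holds because the square bracket is concave in $\pi$. Thus a branch in $E$ exists with probability tending to one. As $\delta$ is arbitrary, $\log Z_N^n\ge NP-o(N)$ in probability.

\smallskip\noindent\emph{Upper bound.} Let $Q$ be the law $Q'$ with $\delta=0$, and $L_k(\alpha)$ the logarithm of the density of its levels up to $k$. Put $D_k=L_k-N(\gamma_1+\dots+\gamma_k)$, so that $D_0=0$. Bounding $\Phi$ by its tangent at $r$, we obtain
\[
H^n_N(\alpha)\le E_N+\sum_{k=1}^K\frac{D_k-D_{k-1}}{m_k}=E_N+D_K+\sum_{k=1}^K\Big(\frac1{m_k}-\frac1{m_{k+1}}\Big)D_k .
\]
Here $E_N$ depends only on the trunk, and $E_N/N\to P$ by the law of large numbers. We have $\E\sum_{\alpha|k}e^{D_k}\le2^K$ for each $k$. With probability tending to one all these sums are therefore at most $N$, and then
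\begin{equation}\label{dom}
e^{D_k(\alpha)}\le N,\qquad e^{H_N^n(\alpha)}\le N^{1/m_1}e^{E_N+D_K(\alpha)}\qquad\text{for all }\alpha,k.
\end{equation}
Summing over $\alpha$ proves i).

\smallskip\noindent\emph{Concentration.} Let $Q_k$ be the law of two copies of $Q$ which agree up to level $k$ and are conditionally independent afterwards. For an event $F$ concerning two branches,
\[
\E\sum_{\alpha\wedge\alpha'=k}e^{D_K(\alpha)+D_K(\alpha')-D_k(\alpha)}\mathbf 1_F\le4^KQ_k(F).
\]
By \eqref{dom} and i), the Gibbs mass of $F\cap\{\alpha\wedge\alpha'=k\}$ tends to zero in probability whenever $Q_k(F)$ is exponentially small. By Cram\'er's bound, this applies to the event that an average over the sites of one type deviates from its $Q_k$-mean. This proves ii).

\smallskip\noindent\emph{The cascade.} Take a block with strictly increasing profile $\bq$. Write $T_j=T_j(\bm,\bq)$, which is positive for $j\ge1$. For $1\le k\le K$ let $\sigma_k=\beta(q_k-q_{k-1})^{1/2}$, $\psi_k(j)=T_j\mathbf 1_{j\ge k}$, and
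\[
O(\alpha)=\frac1{M\sigma_k}\sum_iy^k_{\alpha|k,i}\tanh Y_{\alpha,i},
\]
the sum running over this block. The logarithmic derivative in $y^k$ of the density of the tilted site measure is $\sigma_k[\tanh Y-\sum_{j\ge k}w_ju_x(q_j,X_{q_j})]$. Gaussian integration by parts therefore shows that $O$ has $Q$-mean $1-\sum_jw_j\psi_k(j)$. By the previous step, $O$ concentrates at this value under $\E\av\cdot_n$. It is also bounded in $L^2$, since $\sigma_k^2O^2\le\max_\alpha M^{-1}\sum_i(y^k_{\alpha|k,i})^2$.

For a function $F$ of $(\alpha^a\wedge\alpha^{a'})_{a,a'\le b}$, integration by parts under $\E$, together with ii), gives
\[
\E\av{FO(\alpha^1)}_n=\E\Big\langle F\Big[1+\sum_{a=2}^b\psi_k(\alpha^1\wedge\alpha^a)-b\,\psi_k(\alpha^1\wedge\alpha^{b+1})\Big]\Big\rangle_n+o(1).
\]
The $\psi_k$ and the constants span all functions on $\{0,\dots,K\}$. The case $b=1$ thus shows that the law of $\alpha^1\wedge\alpha^2$ tends to $(w_j)_j$. The general case shows that every limit of the array satisfies the Ghirlanda-Guerra identities. These identities and the law of one entry determine the law of an ultrametric array, and the cascade satisfies them \cite[Chapter 2]{P}. This proves iii). \qed

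\subsection{The dynamics: proof of Theorem \ref{main} a).}

We call a profile $\bq$ a \emph{stable solution} if $T(\bq)=\bq$ and
\[
\Gamma'_{\zeta_\bq}(q_k)\le1\quad\text{whenever }q_{k-1}=q_k .
\]
For $k=K$ this inequality reads $\beta^2\E(1-\tanh^2X_{q_K})^2\le1$, which is Plefka's criterion.

\begin{prop}\label{descent}
Part a) of Theorem \ref{main} holds, and a subsequence of $(\bq^n)$ converges to a stable solution. Moreover $\cP(\zeta_n)\le\cP(\zeta_0)+C\eta_0$ for all $n$, with $C=C(\beta,h)$.
\end{prop}

\begin{proof}
We use the scalar product $(\bq,\bq')=\sum_kw_kq_kq'_k$. By (A3), the gradient of $\Psi$ is $-\beta^2T/2$. Hence \eqref{rec} reads $\bq^{n+1}=\bq^n-a_n\nabla\cE_{\eta_n}(\bq^n)$, where
\[
\cE_\eta(\bq)=\frac{2(1-\eta)}{\beta^2}\Psi(\bq)+\frac12\|\bq\|^2-\eta\,(\bp,\bq),\qquad\cE_0(\bq)=\frac2{\beta^2}\cP(\zeta_\bq)+\frac12 .
\]
Since $d(\zeta_\bq,\zeta_{\bq'})\le\|\bq-\bq'\|$, (A2) shows that $T$ is $L$-Lipschitz with $L=L(\beta)$. Put $a_*=1/(1+L)$ and $d_n=\|\nabla\cE_{\eta_n}(\bq^n)\|$. Taylor's formula gives
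\[
\cE_{\eta_n}(\bq^{n+1})\le\cE_{\eta_n}(\bq^n)-a_nd_n^2/2 .
\]
If $h=0$, then $\Psi$ is concave by (A6), and this inequality holds for all $a_n\le1$.

As $|\cE_\eta-\cE_{\eta'}|\le C|\eta-\eta'|$, the bounded sequence $\cE_{\eta_n}(\bq^n)+C\eta_n$ decreases at step $n$ by at least $a_nd_n^2/2$. This yields the bound on $\cP(\zeta_n)$, its convergence, and $\sum_na_nd_n^2<\infty$. Since $\sum_na_n\eta_n^2=\infty$, we have $d_n=o(\eta_n)$ along a subsequence. The Lipschitz bound also gives
\[
|d_{n+1}^2-d_n^2|\le C(a_nd_n^2+\eta_n-\eta_{n+1}),
\]
which is summable. Hence $d_n\to0$, and a) follows.

Along the subsequence, for each $k$,
\[
(1-\eta_n)\Gamma_{\zeta_n}(q^n_k)-q^n_k=-\eta_n\big(k/K+o(1)\big).
\]
For large $n$ the right side is strictly decreasing in $k$. By the mean value theorem, $(1-\eta_n)\Gamma'_{\zeta_n}<1$ at some point of $(q^n_{k-1},q^n_k)$. Since $\Gamma'_\zeta(s)$ is jointly continuous, every limit point of the subsequence is a stable solution.
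\end{proof}

\subsection{Stable solutions are almost optimal.}

\begin{lem}\label{cubic}
Let $\bq$ be a stable solution, $\zeta=\zeta_\bq$ and $\Gamma=\Gamma_\zeta$. Let $s_+\in(q_K,1]$ satisfy $\zeta_P(s_+)=1$. Suppose that for some $c>0$, at every $s\in(0,s_+)$ which is not an atom and has $\Gamma'(s)>1$,
\begin{equation}\label{cross}
|\Gamma''(s)|\le c\ \Rightarrow\ \Gamma'''(s)\ge c,\qquad s>q_K\ \Rightarrow\ \Gamma''(s)\le-c .
\end{equation}
Then $\cP(\zeta)-\SK\le C\theta^3$, with $C=C(\beta,h,c)$.
\end{lem}

\begin{proof}
Put $\kappa=2\beta^4\theta$. As $\cP$ is bounded, we may assume $2\kappa<c$. By (A2), $\Gamma''$ jumps down by at most $2\beta^4w$ at an atom of mass $w$.

Let $(s_1,s_2)$ be a component of $\{s\in(0,s_+):\Gamma'(s)>1\}$. On it $\Gamma(s)-s$ is strictly increasing, so it contains at most one atom. By stability this atom consists of a single level, and the jump of $\Gamma''$ there is at most $\kappa$.

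Next, $\Gamma''(s_1+)\ge-\kappa$. This is clear if $\Gamma'(s_1)=1$. Otherwise $s_1=0$ and $\Gamma'(0)>1$, so that $\zeta(\{0\})\le\theta$ by stability, and (A2) applies.

Between atoms, $\Gamma''$ increases with speed at least $c$ while it lies in $[-c,c]$. Therefore
\[
\Gamma''(s)\ge\min\{-2\kappa+c(s-s_1),\,c-\kappa\}\quad\text{on }(s_1,s_2).
\]
In particular $\Gamma''\geq-2\kappa>-c$, so $s_2\le q_K$ by \eqref{cross}. Then $\Gamma'(s_2)=1$ and $\Gamma''(s_2-)\le0$, which forces $s_2-s_1\le2\kappa/c$. Also $\Gamma'(s)-1\le2\kappa(s_2-s)$ on the component, whence
\[
\int_{s_1}^{s_2}(\Gamma'-1)\,ds\le4\kappa^3/c^2 .
\]

By \eqref{cross}, $\Gamma'$ has no local maximum above $1$ in an open subinterval of $(0,s_+)$ free of atoms. Such an interval therefore meets at most two components. Put $\Delta=8\kappa^3/c^2$. Integrating from the nearest atom on the left, resp.\ on the right, we find
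\[
\Gamma(s)-s\le\Delta\ \text{ on }[q_0,s_+],\qquad\Gamma(s)-s\ge-\Delta\ \text{ on }[0,q_K].
\]
The difference $\zeta(s)-\zeta_P(s)$ is nonpositive below $q_0$, nonnegative above $q_K$, and zero above $s_+$. By (A3),
\[
\cP(\zeta)-\cP(\zeta_P)\le\frac{\beta^2}2\int_0^1(\Gamma(s)-s)(\zeta(s)-\zeta_P(s))\,ds\le\frac{\beta^2\Delta}2 .\qedhere
\]
\end{proof}

\subsection{The crossing property in a field.}

A \emph{triple} is a point $(\zeta,s,m)$ with $\zeta([0,s))\le m\le\zeta([0,s])$. Triples form a compact set. Those with $\zeta$ finitely supported, $s\in(0,1)$ not an atom, and $m>0$ are dense, and we call them \emph{regular}. With derivatives evaluated at $(s,X_s)$, define the continuous functions
\[
\cA=\beta^4\E[u_{xxx}^2-2mu_{xx}^3],\qquad\cB=\beta^6\E[u_{xxxx}^2-12mu_{xx}u_{xxx}^2+6m^2u_{xx}^4].
\]
By (A2), $\Gamma_\zeta''=\cA$ and $\Gamma'''_\zeta=\cB$ on an interval where $\zeta(s)=m$. We call a triple \emph{good} if
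\[
\cA=0\ \Rightarrow\ \cB>0,\qquad m=1\ \Rightarrow\ \cA<0 .
\]
Good triples form an open set. On a compact set of good triples there is $c>0$ such that
\begin{equation}\label{unif}
|\cA|\le c\ \Rightarrow\ \cB\ge c,\qquad m=1\ \Rightarrow\ \cA\le-c .
\end{equation}

\begin{prop}\label{good}
A triple is good if $m=0$ or $\beta^2s\ge2h^2$.
\end{prop}

For $h=0$ this is essentially the crossing property of Lopatto \cite{L1}, and \eqref{ident} below is a form of his covariance identity. His proof uses the sign of a third logarithmic derivative of the density of $X_s$, which is lost in a field. The next lemma serves as a substitute. For a moment inequality with which Lopatto excludes gaps of $\zeta_P$ in a field, see \cite{L2}.

Let $\zeta$ be finitely supported, and use the time $t=\beta^2s$. Write the density of $X_s$ started from $h$ as $\exp(\zeta(s)u-V^h)$. Then $e^{-V^h}$ solves the heat equation between atoms, and is multiplied by $e^{-wu}$ at an atom of mass $w$. Set
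\[
V=-\log\big(e^{-V^h}+e^{-V^{-h}}\big),\qquad\ell=V^0_x-V_x,\qquad\tau=\frac ht\tanh\frac{hx}t .
\]

\begin{lem}\label{forward}
For $h\ne0$ we have $V_{xx}\ge1/t-h^2/t^2$. On $x>0$, the ratio $\varrho=\ell/\tau$ is nondecreasing and takes values in $[0,1]$.
\end{lem}

\begin{proof}
Writing $e^{-V^h}$ as an expectation over a Brownian bridge shows that the $x$-derivatives of positive order of $V^h-x^2/2t$ are bounded, locally uniformly in $t>0$. The same follows for $V$. This justifies the maximum principles below. Before the first positive atom, $V^h_x=(x-h)/t$ and $\ell=\tau$.

The bound $V^{\pm h}_{xx}\ge1/t$ is preserved at atoms since $u$ is convex, and between atoms by \cite[Theorem 4.3]{BL}. Put $\bar V=(V^h+V^{-h})/2$. The function $\lambda=t(V_x^{-h}-V_x^h)$ is initially $2h$, is continuous at atoms, and solves
\[
\lambda_t=\tfrac12\lambda_{xx}-\bar V_x\lambda_x-(\bar V_{xx}-1/t)\lambda .
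\]
Hence $|\lambda|\le2|h|$, and $V_{xx}\ge\min_\pm V_{xx}^{\pm h}-\lambda^2/4t^2$ gives the first claim.

By (A4), $v=V_x^0-x/t$ is nonnegative, nondecreasing and concave on $x\ge0$, with $v(0)=0$. The function $\ell$ vanishes at $x=0$, is continuous at atoms, and solves
\[
\ell_t=\tfrac12\ell_{xx}+(\ell-x/t-v)\ell_x-(1/t+v_x)\ell .
\]
The function $\tau$ solves this equation with $v=0$, so it is a supersolution. Thus $0\le\ell\le\tau$ on $x\geq0$. With $b=\tau_x/\tau+\ell-V^0_x$, the ratio satisfies
\[
\varrho_t=\tfrac12\varrho_{xx}+b\varrho_x-\varrho\big[(1-\varrho)\tau_x+v\tau_x/\tau+v_x\big].
\]
Consequently $\varrho_x$ solves a linear equation with drift $b$, a coefficient of order zero which is bounded above, and the source
\[
-\varrho\big[(1-\varrho)\tau_{xx}+(v\tau_x/\tau)_x+v_{xx}\big].
\]
The source is nonnegative, because $\tau$ and $v$ are concave, and both $v/x$ and $x\tau_x/\tau=(2hx/t)/\sinh(2hx/t)$ are nonnegative and nonincreasing. The function $\varrho_x$ is bounded, and vanishes initially and at $x=0$. As $xb$ is bounded above, the maximum principle applies with the barrier $e^{Ct}(1+x^2)$, and gives $\varrho_x\ge0$.
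\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
On $x\ge0$ set
\[
z=-\frac{u_{xxx}}{2u_{xx}},\qquad y=mu_{xx},\qquad j=z_x-y,\qquad\varphi=2z^2-y,\qquad A=z^2+y .
\]
Then $y_x=-2zy$. By (A4) and density, $j\ge0$ and $j_x\le zj$ for all triples. Moreover $z_x(0)>0$. Otherwise $m=0$ and $j\equiv0$ by Gronwall's lemma, so that $u_{xx}$ would be a positive constant. Hence $z>0$ for $x>0$. If $s=h=0$, then either $m>0$ and $\cA<0$, or $m=0$ and $\cB>0$. In all other cases $m=0$ implies $\cA>0$.

It remains to treat $t=\beta^2s>0$ with $t\ge2h^2$. In this proof $\av F=\E[u_{xx}^2F(|X_s|)]/\E u_{xx}^2$, and variances and covariances refer to this average. Since $u_{xxxx}=2u_{xx}(\varphi-j)$, the quantities $\cA$ and $\cB$ are positive multiples of $\av\varphi$ and $\av S$, where
\[
S=2(\varphi-j)^2-24yz^2+3y^2 .
\]

Suppose first that the triple is regular, and put $p=V_x+z-mu_x$. The density of $\av\cdot$ has logarithmic derivative $-(3z+p)$ and Gaussian tails. Hence
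\begin{equation}\label{ibp}
\av{G_x-(3z+p)G}=0
\end{equation}
if $G(0)=0$ and $G,G_x$ grow at most exponentially. By (A1) and (A2), this covers all choices below. Define
\[
\chi=A-2j,\qquad\psi=zp+z^2-j,\qquad W=p^2-p_x+j+A .
\]
Expanding with $z_x=y+j$ and $y_x=-2zy$, one checks that
\begin{equation}\label{ident}
S=\tfrac12\varphi W+\chi\psi+G_x-(3z+p)G,\qquad G=\tfrac{11}2zy-2z^3+\tfrac12\varphi p .
\end{equation}
Thus $\av S=\frac12\av{\varphi W}+\av{\chi\psi}$.

\emph{The second term.} By Lemma \ref{forward}, or by (A4) if $h=0$, we have $p_x\ge j+1/t-h^2/t^2\ge j$, and so $p\ge0$. Hence $\chi_x=2(zj-j_x)\ge0$ and $\psi_x\ge zj-j_x\ge0$. Taking $G=z$ in \eqref{ibp} gives $\av\psi=-\av\varphi$. Since nondecreasing functions are positively correlated,
\begin{equation}\label{second}
\av{\chi\psi}\ge-\av\chi\av\varphi,\qquad\text{and also}\qquad\av\varphi\le\av{j-z^2}.
\end{equation}

\emph{The first term.} We have $\varphi_x=z(6y+4j)\ge0$ and
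\[
\varphi_x-3z\varphi=z(9y+4j-6z^2).
\]
The last bracket is nonincreasing. Let $x_1\in(0,\infty]$ be the point where it ceases to be positive, and put $\varrho_1=\varrho(x_1)$ and $e=(\varrho-\varrho_1)\tau$. If $h=0$, put $e=\varrho_1=0$. By Lemma \ref{forward}, $e(\varphi_x-3z\varphi)\le0$ everywhere. Taking $G=e\varphi$ in \eqref{ibp}, we get $\av{\varphi(ep-e_x)}\le0$. Hence $\av{\varphi W}\ge\av{\varphi\tilde W}$, where
\begin{align*}
\tilde W&=W+ep-e_x=p\tilde p-V^0_{xx}+\varrho_1\tau_x+A,\\
\tilde p&=p+e=V_x^0-\varrho_1\tau+z-mu_x .
\end{align*}
Both $p$ and $\tilde p$ vanish at $0$ and have derivative at least $1/t-h^2/t^2$. Also $V^0_{xxx}\le0$ and $\tau_{xx}\ge-2xh^4/t^4$. Therefore
\[
(\tilde W-A)_x\ge2x\Big[\Big(\frac1t-\frac{h^2}{t^2}\Big)^2-\frac{h^4}{t^4}\Big]=\frac{2x(t-2h^2)}{t^3}\ge0 .
\]
Since $A_x=2zj\ge0$ and $\varphi-2A=-3y$ is nondecreasing, it follows that
\[
\operatorname{Cov}(\varphi,\tilde W)\ge\operatorname{Cov}(\varphi,A)\ge2\operatorname{Var}A .
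\]

\emph{Conclusion.} The choices $G=\tilde p$ and $G=z$ in \eqref{ibp} give $\frac12\av{\tilde W}-\av\chi=\av{j+2\varphi}-\frac32\av{ze}$. Using $|z|\le1$ and $|e|\le|h|/t$, we arrive at
\begin{equation}\label{final}
\av S\ge\operatorname{Var}A-|\av\varphi|\big(|\av{j+2\varphi}|+2|h|/t\big).
\end{equation}
By continuity, \eqref{final} and the second inequality in \eqref{second} extend to all triples with $t>0$ and $t\ge2h^2$. For these, $X_s$ has full support by Girsanov's theorem. If $\av\varphi=0$, then $\av j\ge\av{z^2}>0$. Thus $A$ is not constant, and $\av S>0$. If $m=1$, then $u(s,\cdot)$ equals $\log\cosh$ up to a constant. Thus $j=0$ and $\av\varphi\le-\av{z^2}<0$.
\end{proof}

\subsection{Global attraction: proof of Theorem \ref{main} b).}

Put $s_*=2h^2/\beta^2\le1/32$. Times before $s_*$ are handled by the following estimate.

\begin{lem}\label{early}
If $0<s\le s_*$ and $\Gamma_\zeta(s)\le1/32$, then $s\Gamma_\zeta'(s)<\Gamma_\zeta(s)$.
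\end{lem}

\begin{proof}
Let $c_0=u_{xx}(s,0)$ and $\xi=\beta c_0\sqrt s$. Since $z\ge0$, we have $u_{xx}\le c_0$, and so $s\Gamma'_\zeta(s)\le\xi^2$. Since $z_x\ge0$, $u_{xx}$ is a positive concave function of $u_x\in[0,1)$. Hence $u_{xx}\ge c_0(1-u_x)$, and $u_x\ge1-e^{-c_0x}$ for $x\ge0$.

The drift of $X$ points away from the origin, so $|X_s|$ stochastically dominates $|h+\beta B_s|$. As $s\le s_*$, the latter dominates $\beta\sqrt s\,Y$, where $Y=|B_1+1/\sqrt2|$. We have $\E Y^2=3/2$ and $\E Y^4=25/4$, so that $\E Y^3/\E Y^2\le(25/6)^{1/2}<2.05$. By $(1-e^{-v})^2\ge v^2e^{-v}$ and Jensen's inequality,
\[
\Gamma_\zeta(s)\ge F(\xi):=\E(1-e^{-\xi Y})^2\ge\tfrac32\,\xi^2e^{-2.05\,\xi}.
\]
Since $2.05\cdot0.18<\log\frac32$, we get $F(\xi)>\xi^2$ on $(0,0.18]$. As $F$ is increasing and $0.18^2>1/32$, the hypothesis forces $\xi<0.18$, and the claim follows.
\end{proof}

Let $\bq$ be the stable solution given by Proposition \ref{descent}, and $\Gamma=\Gamma_{\zeta_\bq}$. Then $f_\infty=\cP(\zeta_\bq)\ge\SK$ and $q_K<1$.

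Suppose that $q_0<s_*$. Then $h\ne0$, and $q_0=\Gamma(q_0)>0$. By Lemma \ref{early}, $\Gamma(s)/s$ has negative derivative wherever it is at most $1$ in $[q_0,s_*]$. Hence $\Gamma'(s)<\Gamma(s)/s\le1$ on this interval.

In all cases, therefore, $\Gamma'(s)>1$ implies $\zeta_\bq(s)=0$ or $s\ge s_*$. The triples with $m=0$ or $s\ge s_*$ form a compact set, and they are good by Proposition \ref{good}. By \eqref{unif}, Lemma \ref{cubic} applies with $s_+=1$ and $c=c(\beta,h)$. This gives $f_\infty-\SK\le C\theta^3$.

The second bound in \eqref{goal} follows with
\[
\omega(\theta)=\sup\{d(\zeta,\zeta_P):\cP(\zeta)\le\SK+C\theta^3\}.
\]
This tends to zero by compactness, continuity of $\cP$, and uniqueness of $\zeta_P$. \qed

\subsection{Local attraction: proof of Theorem \ref{main} c).}

By symmetry let $h>0$. By (A5), the support of $\zeta_P$ is an interval $[q_-,q_+]$, and $\zeta_P$ has a density $\rho$ in its interior. By (A3), $\Gamma_{\zeta_P}(s)=s$ on this interval, so $\cA(\zeta_P,s,\zeta_P(s))=0$ in the interior. Differentiating this identity with (A2) gives
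\[
\cB(\zeta_P,s,\zeta_P(s))=2\beta^4\rho(s)\,\E u_{xx}^3,
\]
which stays strictly positive up to both endpoints. Now $\cA$ is strictly decreasing in $m$, and $q_+$ carries an atom. Hence all triples $(\zeta_P,s,m)$ with $s\in[q_-,q_+]$ are good. Those with $s<q_-$ have $m=0$ and are good as well.

Choose $s_+\in(q_+,1)$ such that $\cA(\zeta_P,s,1)<0$ on $[q_+,s_+]$. Then $\Gamma_{\zeta_P}(s_+)<s_+$. By compactness there are $\delta_1>0$ and a closed neighbourhood $\mathcal U$ of $\zeta_P$ such that, for $\zeta\in\mathcal U$, all triples $(\zeta,s,m)$ with $s\le s_+$ are good and $\Gamma_\zeta(s_+)\le s_+-\delta_1$.

Let $\delta\le\min(\delta_1,s_+-q_+)$. For small $\delta$, the bound $\cP(\zeta_n)\le\cP(\zeta_0)+C\eta_0$ and the uniqueness of $\zeta_P$ keep every $\zeta_n$ in $\mathcal U$. By \eqref{rec} and induction, $q^n_K\le s_+$ for all $n$. The stable solution of Proposition \ref{descent} thus satisfies $\zeta_\bq\in\mathcal U$ and $q_K=\Gamma_{\zeta_\bq}(q_K)<s_+$. Lemma \ref{cubic} applies by \eqref{unif}, and \eqref{goal} follows as before. \qed

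\appendix
\section{The Parisi equation.}

\noindent\textbf{(A1)} \cite{AC0}, \cite[Section 2]{L1}. The function $u$ is even in $x$, $0<u_{xx}\le1$, and $u_x$ increases from $-1$ to $1$. Its $x$-derivatives of positive order are jointly continuous and bounded uniformly in $\zeta$. These derivatives, $u$ and $X$ depend continuously on $\zeta$ in the uniform norm.

\smallskip\noindent\textbf{(A2)} \cite[Section 2]{L1}. The processes $J_i=\partial_x^iu(s,X_s)$ satisfy
\begin{gather*}
dJ_1=\beta J_2\,dB,\qquad dJ_2=-\beta^2\zeta J_2^2\,ds+\beta J_3\,dB,\\
dJ_3=-3\beta^2\zeta J_2J_3\,ds+\beta J_4\,dB .
\end{gather*}
Hence $\Gamma_\zeta'=\beta^2\E J_2^2$, and $\Gamma_\zeta''=\beta^4\E[J_3^2-2\zeta J_2^3]$ away from atoms. The corresponding Feynman-Kac formulas give $|u_{xxx}|\le2u_{xx}$ and $u_{xx}\ge c(\beta)e^{-2|x|}$. Furthermore
\[
\|\Gamma_\zeta-\Gamma_{\zeta'}\|_\infty\le C(\beta)\,d(\zeta,\zeta').
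\]
Indeed, the difference of the two functions $u_x$ solves a linear equation with bounded coefficients and a source bounded by $\beta^2|\zeta(s)-\zeta'(s)|$, and Gronwall's lemma then compares the two diffusions.

\smallskip\noindent\textbf{(A3)} \cite{AC,C,JT}. The functional $\cP$ is strictly convex, and
\[
\frac d{d\lambda}\Big|_{0+}\cP\big((1-\lambda)\zeta+\lambda\zeta'\big)=\frac{\beta^2}2\int_0^1(\Gamma_\zeta(s)-s)(\zeta'(s)-\zeta(s))\,ds .
\]
On the support of $\zeta_P$ one has $\Gamma_{\zeta_P}(s)=s$. Integrating the formula along the segment between $\zeta_\bq$ and $\zeta_{\bq'}$, and letting $\bq'\to\bq$, gives $\partial\Psi/\partial q_k=-\beta^2w_kT_k/2$.

\smallskip\noindent\textbf{(A4)} \cite[Sections 3 and 4, inequalities (S1)--(S5)]{L1}. For a regular triple and $x\ge0$, in the notation of Section 4.4,
\[
j\ge0,\qquad(z^2+y-2j)_x\ge0,\qquad V^0_{xx}\ge\frac1{\beta^2s},\qquad V^0_{xxx}\le0 .
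\]
The second inequality is $j_x\le zj$. The last two hold trivially before the first atom.

\smallskip\noindent\textbf{(A5)} \cite{L2}. If $h>0$ and $\zeta_P$ is not a point mass, its support is an interval contained in $(0,1)$. Both endpoints carry atoms. In the interior, $\zeta_P$ has a smooth density which remains strictly positive up to both endpoints.

\smallskip\noindent\textbf{(A6)} \cite{CIM}. If $h=0$, then $\bq\mapsto\Psi(\bm,\bq)$ is concave. We use this only to allow $a_*=1$.

\end{document}
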